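\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\begin{center}
{\LARGE \bf A short proof of ageing\\[2mm] in the parabolic Anderson model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}

\begin{quote}{\small {\bf Abstract: }
M\"orters, Ortgiese and Sidorova showed that the parabolic Anderson model on $\Z^d$ with
independent Pareto potential ages on a linear time scale. We give short, self-contained proofs
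of their weak ageing theorem, their almost-sure integral test and their functional scaling limit
theorem. The main tool is a deterministic pointwise inequality, obtained by speeding up the walk
in the Feynman--Kac formula and applying Jensen's inequality. It turns first-order bounds on the
logarithm of the solution into localization at a single site, and it determines the potential at
the peak up to a constant factor at all large times. No spectral theory and no earlier
localization result is used.}
\end{quote}

{\footnotesize{\bf MSC classification:} Primary 60K37; Secondary 82C44}

\section{Introduction}

\subsection{Motivation and overview}

A system out of equilibrium is said to age if the time one must wait to see it change grows with
the time for which it has already been running. For the parabolic Anderson model with Pareto
potential this was established by M\"orters, Ortgiese and Sidorova~\cite{MOS11}. The solution is
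concentrated at one site, and at time $t$ the wait until this site changes is of order~$t$.

Their argument builds on the paper of K\"onig, Lacoin, M\"orters and Sidorova~\cite{KLMS09}, which
proves localization in one site with high probability and in two sites almost surely. That proof
uses a fine decomposition of the Feynman--Kac formula, almost-sure gaps between order statistics,
and a principal eigenfunction method from~\cite{GKM07}. The shorter proof of one-site localization
in~\cite{KMS06} is also spectral. To these results \cite{MOS11} adds a sharp moderate deviation
estimate, a decorrelation estimate, an analysis of the transition periods and a tightness argument.
Ageing has since been proved for Weibull potentials~\cite{ST14} and for doubly-exponential
potentials~\cite{BKS18}, again with spectral tools. The recent expansion of the total mass in the
Pareto case~\cite{Si26} takes the localization of~\cite{KLMS09} as its starting point.

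Here we prove the three main theorems of~\cite{MOS11} without any of these ingredients. Our only
input from the literature on the model is the Feynman--Kac formula. The theorems are stated in
Section~\ref{se.results}, and Section~\ref{se.guide} explains the method and its sources.

\subsection{Statement of the main results}\label{se.results}

Let $(\xi(z)\colon z\in\Z^d)$ be independent with $\Prob\{\xi(z)>x\}=x^{-\alpha}$ for $x\ge1$,
where $\alpha>d$. We study
\begin{equation}\label{pam}
\partial_t u(t,z)=\sum_{y\sim z}\big(u(t,y)-u(t,z)\big)+\xi(z)u(t,z),\qquad u(0,z)=\one\{z=0\},
\end{equation}
where $y\sim z$ denotes nearest neighbours. By \cite[Theorem~2.1]{GM90} there is almost surely a
unique nonnegative solution, and it is given by
\begin{equation}\label{fk}
u(t,z)=\E\Big[\exp\Big\{\int_0^t\xi(S_s)\,\diff s\Big\}\one\{S_t=z\}\Big].
\end{equation}
Here $S$ is, under $\PP$, the simple random walk started at $0$ with total jump rate~$2d$.
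The \emph{total mass} is $U(t)=\sum_z u(t,z)$ and the \emph{profile} is $v(t,z)=u(t,z)/U(t)$.
A \emph{peak} at time $t$ is a site maximizing $u(t,\cdot)$. As in~\cite{MOS11}, we let $X_t$ be a
right-continuous choice of peak. We write $|\cdot|$ for the $\ell^1$-norm and set
\[
q=\frac{d}{\alpha-d},\qquad a_T=\Big(\frac{T}{\log T}\Big)^{q},\qquad
r_T=\Big(\frac{T}{\log T}\Big)^{q+1},
\]
so that $a_T^\alpha=r_T^d$ and $Ta_T=r_T\log T$.

\subsubsection{Weak ageing}

The first result is \cite[Theorem~1.1]{MOS11}.

\begin{thm}\label{weak}
For every $\theta>0$ there is $I(\theta)\in(0,1)$ such that, for every $\eps\in(0,1)$,
\begin{align*}
\lim_{T\to\infty}\Prob&\Big\{\sup_{z}\,\sup_{t\in[T,T+\theta T]}|v(T,z)-v(t,z)|<\eps\Big\}\\
&=\lim_{T\to\infty}\Prob\Big\{\sup_{z}|v(T,z)-v(T+\theta T,z)|<\eps\Big\}=I(\theta).
\end{align*}
\end{thm}

A formula for $I(\theta)$ is given in Proposition~\ref{propI}.

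\subsubsection{Almost-sure ageing}

The \emph{residual lifetime} of the peak is $R(t)=\sup\{s\ge0\colon X_{t+s}=X_t\}$. Its upper
envelope is described by the following test, which is \cite[Theorem~1.3]{MOS11}.

\begin{thm}\label{strong}
Let $h\colon(0,\infty)\to(0,\infty)$ be nondecreasing. Then, almost surely,
\[
\limsup_{t\to\infty}\frac{R(t)}{t\,h(t)}=
\begin{cases}0&\text{if }\int_1^\infty\frac{\diff t}{t\,h(t)^d}<\infty,\\[2mm]
\infty&\text{if }\int_1^\infty\frac{\diff t}{t\,h(t)^d}=\infty.\end{cases}
\]
\end{thm}

\subsubsection{The functional scaling limit}

Let $\Pi$ be a Poisson process on $\R^d\times(0,\infty)$ with intensity
$\mu(\diff x\,\diff w)=\alpha w^{-\alpha-1}\,\diff x\,\diff w$. We call $x$ the \emph{location}
and $w$ the \emph{height} of a point $p=(x,w)$. For $s>0$ put
\[
\psi_s(p)=sw-q|x|,\qquad \Psi(s)=\max_{p\in\Pi}\psi_s(p),\qquad
\calM_s=\{p\in\Pi\colon\psi_s(p)=\Psi(s)\},
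\]
and let $P_s=(x_s,w_s)$ be the highest point of $\calM_s$. Section~\ref{se.poisson} shows that
these objects are well defined.

\begin{thm}\label{functional}
The process $(P_s\colon s>0)$ is a time-inhomogeneous Markov process. As $T\to\infty$,
\begin{itemize}
\item[(a)] $\big((X_{sT}/r_T,\,\xi(X_{sT})/a_T)\colon s>0\big)\Rightarrow(P_s\colon s>0)$
in the Skorokhod topology on compact subintervals of $(0,\infty)$;
\item[(b)] $\big(\log U(sT)/(sTa_T)\colon s>0\big)\Rightarrow(\Psi(s)/s\colon s>0)$
in the uniform topology on compact subintervals of $(0,\infty)$.
\end{itemize}
\end{thm}

This is \cite[Theorem~1.6]{MOS11}, which is stated there in the coordinates $Y^{(1)}_s=x_s$ and
$Y^{(2)}_s=w_s-q|x_s|$.

\subsection{Strategy of the proofs and overview}\label{se.guide}

All three proofs rest on the inequality
\begin{equation}\label{key}
\frac1t\log u(t,z)\le\xi(z)+\sum_{y\sim z}\frac{u(t,y)}{u(t,z)}
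\qquad\text{for all }t>0,\ z\in\Z^d,
\end{equation}
see Lemma~\ref{harnack}. It says that if the solution at a site has grown much faster than the
potential there would allow, then a neighbour carries far more mass. Such sites hold a negligible
share of the total mass, and they cannot be peaks. Besides~\eqref{key} we need only two crude
bounds on $\log u$.

Section~\ref{se.weak} proves Theorem~\ref{weak}. We construct the rescaled potential from $\Pi$,
which reduces the limit theorem to a statement about one fixed point configuration. The crude
bounds confine the mass to a neighbourhood of the optimal point. All other sites in that
neighbourhood have low potential, so \eqref{key} puts the mass on a single site. As $\psi_s$ is
affine in $s$, a point that is optimal at both ends of a time window is optimal throughout.

Section~\ref{se.strong} proves Theorem~\ref{strong}, using only Section~\ref{se.det} and no
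localization. By~\eqref{key}, the potential at the peak is comparable to an explicit maximum
of independent variables. The integral test does not see constant factors, so this is enough.
Section~\ref{se.functional} deduces Theorem~\ref{functional} from the construction in
Section~\ref{se.weak}.

Several ingredients are not new. The crude bounds are variants of estimates
in~\cite{HMS08,KLMS09}, and the pointwise form of the upper bound corresponds to the logarithmic
asymptotics of Ortgiese and Roberts~\cite{OR16}. The Poisson limit goes back to~\cite{HMS08}, and
we realize it by a standard quantile coupling. A linear functional equivalent to $\psi_s$ is also
used in~\cite{OR16,Si26}. The comparison of growth rates at a tie in Section~\ref{se.functional}
simplifies an argument in~\cite{MOS11}, credited there to Lacoin. Differentiating a scaling
inequality, as we do to obtain~\eqref{key}, is a classical device for nonlinear evolution
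equations~\cite{BC81}. We are not aware of an earlier use of~\eqref{key} for this model.

We use two standard facts. The \emph{Mecke formula} \cite[Theorem~4.1]{LP17} states that, for
measurable $f\ge0$, the mean of $\sum_{p\in\Pi}f(p,\Pi\setminus\{p\})$ equals the mean of
$\int f(p,\Pi)\,\mu(\diff p)$. \emph{Harris' inequality}~\cite{Ha60} states that, for independent
real random variables, two decreasing events are positively correlated, while an increasing and a
decreasing event are negatively correlated. The letters $c,C$ denote positive constants that depend
only on $d$ and $\alpha$ and may change from line to line.

\section{Ageing in the weak sense}\label{se.weak}

This section contains the proof of Theorem~\ref{weak}. Section~\ref{se.det} provides the estimates
on $u$, Section~\ref{se.poisson} treats the limiting model, and Section~\ref{se.profile} connects
the two.

\subsection{Deterministic estimates}\label{se.det}

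Since $\alpha>d$, the Borel--Cantelli lemma gives $\xi(z)=o(|z|)$ as $|z|\to\infty$, almost
surely. We fix a potential for which this and~\eqref{fk} hold, and write $N_t$ for the number of
jumps of $S$ up to time~$t$.

\begin{lemma}\label{crude}
For all $t>0$, $\lambda>1$ and $z\in\Z^d$,
\begin{align}
\log u(t,z)&\le C(1+\lambda t)-|z|
 +\max_{y\in\Z^d}\big\{t\xi(y)-(|y|+|z-y|)\log\lambda\big\},\label{upper}\\
\log u(t,X_t)&\ge t\xi(z)-|z|\log(e\xi(z))-2dt.\label{lower}
\end{align}
\end{lemma}

\begin{proof}
Split~\eqref{fk} according to the site $y$ of largest potential visited by the path. A path that
visits $y$ and ends in $z$ makes at least $n_y=|y|+|z-y|$ jumps. As $N_t$ is Poisson with mean
$2dt$, Markov's inequality applied to $(e^2\lambda)^{N_t}$ gives
\[
u(t,z)\le\sum_y e^{t\xi(y)}\,\PP\{N_t\ge n_y\}
\le e^{2de^2\lambda t}\sum_y e^{-2n_y}\,e^{t\xi(y)}\lambda^{-n_y}.
\]
Now \eqref{upper} follows from $2n_y\ge|y|+|z|$ and $\sum_y e^{-|y|}<\infty$. In particular, $U(t)$
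is finite and peaks exist.

For~\eqref{lower} let $\tau=|z|/\xi(z)$ and suppose that $\tau\le t$. The walk follows a given
shortest path to $z$ during $[0,\tau]$, and then rests until time $t$, with probability
$e^{-2dt}\tau^{|z|}/|z|!\ge e^{-2dt}\xi(z)^{-|z|}$. On this event the integral in~\eqref{fk} is at
least $(t-\tau)\xi(z)=t\xi(z)-|z|$. This gives~\eqref{lower}, because $u(t,X_t)\ge u(t,z)$.
If $\tau>t$, the right-hand side of~\eqref{lower} is less than $-2dt$, and the claim follows from
the case $z=0$.
\end{proof}

By~\eqref{fk} the solution is strictly positive for $t>0$, so we may write~\eqref{pam} as
\begin{equation}\label{logder}
\partial_t\log u(t,z)=\xi(z)-2d+\sum_{y\sim z}\frac{u(t,y)}{u(t,z)}.
\end{equation}

\begin{lemma}\label{harnack}
Inequality~\eqref{key} holds. Moreover, with $L(t)=\frac1t\log u(t,X_t)$, we have for all $t>0$
\begin{gather}
\sum_{z}v(t,z)\Big(\frac1t\log u(t,z)-\xi(z)\Big)^{+}\le2d,\label{mass}\\
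L(t)-2d\le\xi(X_t)\le2L(2t)-L(t)+2d.\label{peak}
\end{gather}
\end{lemma}

\begin{proof}
Let $W=\exp\{\int_0^t\xi(S_s)\,\diff s\}\one\{S_t=z\}$ and $\beta\ge1$. The process
$(S_{\beta s}\colon s\le t)$ is the walk with jump rate $2d\beta$. Its law has density
$\beta^{N_t}e^{-2d(\beta-1)t}$ with respect to that of $(S_s\colon s\le t)$. Rescaling time
in~\eqref{fk}, and using $\beta^{N_t}\ge1$ and Jensen's inequality, we get
\[
u(\beta t,z)=e^{-2d(\beta-1)t}\,\E\big[\beta^{N_t}W^\beta\big]\ge e^{-2d(\beta-1)t}\,u(t,z)^\beta.
\]
Equality holds at $\beta=1$. Taking logarithms and comparing the right derivatives at $\beta=1$
yields $t\,\partial_t\log u(t,z)\ge\log u(t,z)-2dt$. By~\eqref{logder} this is~\eqref{key}.

According to~\eqref{key}, the summand in~\eqref{mass} is at most $\sum_{y\sim z}v(t,y)$, and these
terms add up to~$2d$. At $z=X_t$ each ratio in~\eqref{key} is at most one, which gives the first
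inequality in~\eqref{peak}. For the second, \eqref{logder} implies
$2tL(2t)\ge\log u(2t,X_t)\ge tL(t)+t(\xi(X_t)-2d)$.
\end{proof}

\subsection{Ageing for the maximizer of $\psi_s$}\label{se.poisson}

Almost surely, $\Pi$ has the following properties.
\begin{itemize}
\item[(P1)] For all $b,\kappa,\eta>0$, only finitely many points satisfy $bw-\kappa|x|>\eta$.
\item[(P2)] For every $s>0$ there is a point with $\psi_s(p)>0$.
\item[(P3)] Distinct points have distinct locations and distinct heights, and no three of the
lines $s\mapsto\psi_s(p)$ are concurrent.
\end{itemize}
Indeed, (P1) and (P2) hold because $\int_{\R^d}(\eta+\kappa|x|)^{-\alpha}\,\diff x$ is finite for
$\eta>0$ and infinite for $\eta=0$. Property (P3) holds because $\mu$ has a density. For the same
reason $\calM_s$ is almost surely a singleton for each fixed~$s$.

By (P1) and (P2), on a compact subinterval of $(0,\infty)$ the function $\Psi$ is positive and is
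the maximum of finitely many of the lines. Hence $s\mapsto P_s$ is a right-continuous step function
whose height increases at each jump. By (P3), $\calM_s=\{P_{s-},P_s\}$ for every $s>0$.

\begin{prop}\label{propI}
For $\theta>0$ the probability $I(\theta)=\Prob\{P_1=P_{1+\theta}\}$ lies in $(0,1)$, and
\[
I(\theta)=\int_{\{w>q|x|\}}\exp\Big\{-\int_{\R^d}
\Big(\min_{s\in\{1,1+\theta\}}\big\{w+\tfrac qs(|x'|-|x|)\big\}\Big)^{-\alpha}\diff x'\Big\}\,
\mu(\diff x\,\diff w).
\]
\end{prop}

\begin{proof}
By (P2) only points with $w>q|x|$ can equal $P_1$. Such a point is optimal at both times if no
point $(x',w')$ has $w'$ larger than the minimum in the formula. The inner integral is the
$\mu$-measure of this forbidden region, so the formula follows from the Mecke formula. The inner
integral is finite and strictly increasing in $\theta\ge0$. Hence $0<I(\theta)<I(0)=1$.
\end{proof}

The substitution $y=w-q|x|$ turns this into the integral that is expressed through Beta functions
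in \cite[Section~2.1]{MOS11}.

\subsection{Ageing for the profile}\label{se.profile}

For $T>1$ and $p=(x,w)$ let $z_T(p)=\lfloor r_Tx\rfloor$, with integer parts taken coordinatewise.
The \emph{cell} of a site $z$ consists of all $p$ with $z_T(p)=z$. Let $H_T(z)$ be the largest
height of a point of $\Pi$ in this cell. These variables are independent, and since
$r_T^d=a_T^\alpha$ we have $\Prob\{a_TH_T(z)\le m\}=\exp\{-m^{-\alpha}\}$. Therefore
\[
\xi_T(z)=\big(1-\exp\{-(a_TH_T(z))^{-\alpha}\}\big)^{-1/\alpha},\qquad z\in\Z^d,
\]
is a field with exactly the law of $\xi$. From $1/y\le1/(1-e^{-y})\le1+1/y$ for $y>0$, and
$\alpha>1$, we obtain
\begin{equation}\label{coupling}
a_TH_T(z)\le\xi_T(z)\le a_TH_T(z)+1.
\end{equation}
By (P1) and (P3), each point of $\Pi$ is the highest in its cell once $T$ is large. Thus
\begin{equation}\label{points}
\big(z_T(p)/r_T,\ \xi_T(z_T(p))/a_T\big)\longrightarrow p\qquad\text{for every }p\in\Pi.
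\end{equation}

In the rest of this section, $T$ tends to infinity along an arbitrary sequence, and $u,v,U,X$ refer
to the potential $\xi_T$. We fix a realization of $\Pi$ that satisfies (P1)--(P3) and for which
Section~\ref{se.det} applies to each of the countably many potentials $\xi_T$. The next
proposition is then a deterministic statement, valid also along any subsequence.

\begin{prop}\label{localization}
If $t=t(T)$ satisfies $t/T\to s\in(0,\infty)$, then
\[
\frac{\log U(t)}{Ta_T}\longrightarrow\Psi(s)\qquad\text{and}\qquad
\sum_{p\in\calM_s}v(t,z_T(p))\longrightarrow1.
\]
\end{prop}

\begin{proof}
Abbreviate $\Psi=\Psi(s)>0$.

\emph{Step 1: the total mass.} Apply~\eqref{lower} with $z=z_T(P_s)$. By~\eqref{points} we have
$\log(e\xi_T(z))\sim q\log T$, and so $\log U(t)\ge Ta_T(\Psi+o(1))$.

Next apply~\eqref{upper} with $\lambda=a_T/\log T$. Then $\lambda t=o(Ta_T)$ and
$q_T:=\log\lambda/\log T\to q$. If $(x,w)$ is the highest point in the cell of $y$, then
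$\xi_T(y)\le a_Tw+1$ and $|y-r_Tx|\le d$. Hence, uniformly in $z$,
\[
\frac{\log u(t,z)+|z|}{Ta_T}\le
\sup_{(x,w)\in\Pi}\Big\{\frac tT\,w-q_T|x|-q_T\Big|x-\frac z{r_T}\Big|\Big\}+o(1).
\]
By (P1), the set $F$ of points with $2sw-\frac q2|x|>\Psi/2$ is finite. For large $T$ the points
outside $F$ contribute at most $\Psi/2$ to the supremum. Therefore, uniformly in $z$,
\begin{equation}\label{cone}
\frac{\log u(t,z)+|z|}{Ta_T}\le
\max\Big\{\frac\Psi2,\ \max_{(x,w)\in F}\Big(\psi_s(x,w)-\frac q2\Big|x-\frac z{r_T}\Big|\Big)\Big\}
+o(1).
\end{equation}
The maximum is at most $\Psi$ and $e^{-|z|}$ is summable, so the first claim follows.

\emph{Step 2: distant sites.} By (P1) and (P3) there is $\delta>0$ such that, for each
$(x,w)\in\calM_s$, every other point $(x',w')\in\Pi$ with $|x'-x|\le2\delta$ satisfies
$sw'\le\Psi/3$. Let $D_T$ be the set of sites $z$ with $|x-z/r_T|\le\delta$ for some
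$(x,w)\in\calM_s$. As $F$ is finite, there is $\gamma>0$, independent of $T$, such that the maximum
in~\eqref{cone} is at most $\Psi-\gamma$ for all $z\notin D_T$. Summing over these sites and using
Step~1 gives $\sum_{z\notin D_T}v(t,z)\to0$.

\emph{Step 3: nearby sites.} Consider the sites $z\in D_T$ other than $z_T(p)$, $p\in\calM_s$.
There are $O(r_T^d)$ of them, so those with $\log u(t,z)\le Ta_T\Psi/2$ carry total mass $o(U(t))$.
For the remaining ones we use that, by~\eqref{coupling} and the choice of $\delta$,
$t\xi_T(z)\le Ta_T(\Psi/3+o(1))$ uniformly in~$z$. They therefore satisfy
\[
\frac1t\log u(t,z)-\xi_T(z)\ge a_T\Big(\frac{\Psi}{6s}+o(1)\Big).
\]
By~\eqref{mass}, the sum of $v(t,z)$ over these sites is $O(1/a_T)$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
Almost surely $\calM_1$ and $\calM_{1+\theta}$ are singletons. Suppose first that
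$P_1=P_{1+\theta}=p$. For any other point $p'$ the affine function $s\mapsto\psi_s(p)-\psi_s(p')$
is positive at $1$ and at $1+\theta$. Hence $\calM_s=\{p\}$ for all $s\in[1,1+\theta]$. It follows
that
\[
\inf_{t\in[T,T+\theta T]}v(t,z_T(p))\longrightarrow1,
\]
since otherwise we could choose a subsequence of times with $t/T$ convergent that violates
Proposition~\ref{localization}. So both suprema in the theorem tend to $0$.

If $P_1\ne P_{1+\theta}$, then $z_T(P_1)\ne z_T(P_{1+\theta})$ for large $T$. The proposition
gives $v(T,z_T(P_1))\to1$ and $v(T+\theta T,z_T(P_1))\to0$, so both suprema tend to $1$.

Thus both suprema converge almost surely to $\one\{P_1\ne P_{1+\theta}\}$. Since $\xi_T$ has the law
of $\xi$ and the sequence was arbitrary, the theorem follows from Proposition~\ref{propI}.
\end{proof}

\section{Ageing in the almost-sure sense}\label{se.strong}

We now prove Theorem~\ref{strong}, working again with a single potential $\xi$.
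Section~\ref{se.size} bounds the potential and the position of the peak, and
Section~\ref{se.test} derives the integral test.

\subsection{Almost-sure bounds for the peak}\label{se.size}

For $\rho>0$ define
\[
\Xi(\rho)=\max_{y\in\Z^d}\big\{\xi(y)-|y|/\rho\big\}.
\]
This is nondecreasing in $\rho$ and in $\xi$, and $\Xi(\rho)\ge1$. For $\rho,m\ge1$ the sum
$\sum_y(m+|y|/\rho)^{-\alpha}$ lies between two constant multiples of $\rho^dm^{d-\alpha}$.
A union bound and independence therefore give
\begin{equation}\label{tails}
\Prob\{\Xi(\rho)\ge m\}\le C\rho^dm^{d-\alpha},\qquad
\Prob\{\Xi(\rho)\le m\}\le\exp\{-c\rho^dm^{d-\alpha}\}.
\end{equation}

\begin{lemma}\label{Xi}\ 
\begin{itemize}
\item[(a)] Almost surely, $\Xi(\rho)=\rho^{q+o(1)}$ as $\rho\to\infty$.
\item[(b)] For all $\rho,\theta\ge1$ we have $\Prob\{\Xi(\theta\rho)\le6\,\Xi(\rho)\}\le C\theta^{-d}$.
\end{itemize}
\end{lemma}

\begin{proof}
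(a) Take $\rho=2^n$ and $m=\rho^{q\pm\eps}$ in~\eqref{tails}, and use the Borel--Cantelli lemma and
monotonicity.

(b) Split according to the integer $k\ge0$ with $2^k\le\Xi(\rho)<2^{k+1}$, and put
$b_k=(\theta\rho)^d2^{k(d-\alpha)}$. By Harris' inequality and~\eqref{tails}, the probability is at
most
\[
\sum_{k\ge0}\Prob\{\Xi(\rho)\ge2^k\}\,\Prob\{\Xi(\theta\rho)\le12\cdot2^k\}
\le C\theta^{-d}\sum_{k\ge0}b_ke^{-cb_k}.
\]
The last sum is bounded by a constant, because $(b_k)$ is geometric with ratio $2^{d-\alpha}$.
\end{proof}

Let $\rho_t=t/(q\log t)$. On $[e,\infty)$ this function is increasing and $\rho_t/t$ is decreasing.

\begin{lemma}\label{size}
Almost surely, for all sufficiently large $t$,
\[
\tfrac12\,\Xi(\rho_t/2)\le\xi(X_t)\le3\,\Xi(8\rho_t)\qquad\text{and}\qquad
|X_t|\le5\rho_t\,\Xi(4\rho_t).
\]
\end{lemma}

\begin{proof}
Let $y$ attain the maximum in $\Xi(\rho_t/2)$. Then $|y|/\rho_t\le\xi(y)/2$, and so
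$\xi(y)\le2\,\Xi(\rho_t)$. By Lemma~\ref{Xi}(a), $\log(e\xi(y))\le2q\log t=2t/\rho_t$ for large
$t$. Hence~\eqref{lower} gives
\[
L(t)\ge\Xi(\rho_t/2)-2d\ge0.
\]
Now use~\eqref{upper} with $z=X_t$ and $\lambda=t^{q/2}$, so that $\log\lambda=t/(2\rho_t)$. Since
$|y|+|z-y|\ge(|y|+|z|)/2$ for all $y$, we get from Lemma~\ref{Xi}(a) that, for large $t$,
\[
L(t)+\frac{|X_t|}{4\rho_t}\le Ct^{q/2}+\Xi(4\rho_t)\le\tfrac54\,\Xi(4\rho_t).
\]
The two displays imply the bound on $|X_t|$. Inserting them into~\eqref{peak}, and using
$\rho_{2t}\le2\rho_t$ and $\Xi(\rho)\to\infty$, gives the bounds on $\xi(X_t)$.
\end{proof}

\subsection{The integral test}\label{se.test}

\begin{proof}[Proof of the first part of Theorem~\ref{strong}]
Suppose that the integral converges. Replacing $h(t)$ by $\min\{h(t),t\}$, we may assume
$h(t)\le t$. Put $h_n=h(2^n)$, so that $\sum_nh_n^{-d}<\infty$, and fix $\eps\in(0,1)$.

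Let $n$ be large and suppose that $R(t)>\eps th(t)$ for some $t\in[2^n,2^{n+1}]$. Then $X_{t'}=X_t$
for some $t'\ge\eps h_n2^n$. We have $\rho_t\le2\rho_{2^n}$ and, as $h_n\le2^n$, also
$\rho_{t'}\ge\eps h_n\rho_{2^n}/2$. Lemma~\ref{size} yields
\[
\Xi(\eps h_n\rho_{2^n}/4)\le2\xi(X_{t'})=2\xi(X_t)\le6\,\Xi(16\rho_{2^n}).
\]
By Lemma~\ref{Xi}(b), the inequality between the outer terms has probability at most
$C(\eps h_n)^{-d}$. Almost surely it therefore holds for only finitely many $n$, and the limit
superior is at most~$\eps$.
\end{proof}

For the second part we look for sites whose potential is unusually large for their distance from
the origin. Such a site becomes the peak early and remains so for a long time.

\begin{proof}[Proof of the second part of Theorem~\ref{strong}]
Suppose that the integral diverges, and fix $0<\delta<h(1)/320$. For $z\ne0$ define
\[
m_z=\big(\delta^{-2}|z|\,h(|z|)\big)^{d/\alpha},\qquad\sigma_z=\delta\,m_z^{1/q},
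\]
and the events
\[
E_z=\{\xi(z)>m_z\},\qquad G_z=\big\{\xi(y)-|y|/\sigma_z<m_z/8\text{ for all }y\ne z\big\}.
\]

\emph{Step 1: with probability at least $1-C\delta^d$, infinitely many of the events $E_z\cap G_z$
occur.} For large $|z|$ we have $\Prob(E_z)=\delta^{2d}(|z|h(|z|))^{-d}$. The sum of these
probabilities diverges with the integral, so almost surely infinitely many of the independent
events $E_z$ occur. Moreover, \eqref{tails} gives
$\Prob(G_z^c)\le C\sigma_z^dm_z^{d-\alpha}=C\delta^d$ for large $|z|$.

Enumerate the nonzero sites as $z_1,z_2,\dots$ and fix a large $N$. For $n\ge N$ let
$A_n=\bigcap_{N\le k<n}E_{z_k}^c$. The events $E_{z_n}\cap A_n$ are disjoint and their
probabilities add up to one. Both $A_n$ and $G_{z_n}$ are decreasing and do not depend on
$\xi(z_n)$. By independence and Harris' inequality,
\[
\Prob\Big(\bigcup_{n\ge N}E_{z_n}\cap G_{z_n}\Big)
\ge\sum_{n\ge N}\Prob(E_{z_n})\,\Prob(A_n)\,\Prob(G_{z_n})\ge1-C\delta^d.
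\]
Letting $N\to\infty$ proves the claim.

\emph{Step 2: each such site is the peak for a long time.} Let $|z|\to\infty$ through sites for
which $E_z\cap G_z$ occurs. Then $m_z<\xi(z)=o(|z|)$, so $|z|/m_z\to\infty$. Define $t_1,t_2\ge e$
by
\[
\rho_{t_1}=4|z|/m_z,\qquad\rho_{t_2}=\sigma_z/40.
\]
Then $t_1\to\infty$, and $t_1\le|z|$ eventually because $\rho_{t_1}=O(|z|^{1-d/\alpha})$. Using
$1+1/q=\alpha/d$ we find $\rho_{t_2}/\rho_{t_1}=h(|z|)/(160\delta)\ge2$, and hence
\begin{equation}\label{ratio}
\frac{t_2}{t_1}\ge\frac{h(|z|)}{160\,\delta}\ge2.
\end{equation}
For $t\in[t_1,t_2]$ we have, on $E_z\cap G_z$,
\[
\Xi(\rho_t/2)\ge\xi(z)-m_z/2\ge\xi(z)/2\qquad\text{and}\qquad
\Xi(4\rho_t)\le\Xi(\sigma_z)\le\xi(z).
\]
Lemma~\ref{size} now shows that
\[
\xi(X_t)-\frac{|X_t|}{\sigma_z}\ge\frac{\xi(z)}4-\frac{5\rho_t\,\xi(z)}{\sigma_z}
\ge\frac{\xi(z)}8>\frac{m_z}8.
\]
On $G_z$ this forces $X_t=z$ for all $t\in[t_1,t_2]$. By~\eqref{ratio} and $t_1\le|z|$,
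\[
R(t_1)\ge t_2-t_1\ge\frac{t_2}2\ge\frac{t_1h(t_1)}{320\,\delta}.
\]
So the limit superior is at least $1/(320\delta)$ with probability at least $1-C\delta^d$. Letting
$\delta\downarrow0$ completes the proof.
\end{proof}

\begin{rem}
The upper bound controls the last time at which the peak equals $X_t$, while the lower bound
produces intervals on which the peak is constant. The theorem therefore also holds with $R(t)$
replaced by the waiting time until the first change of peak.
\end{rem}

\section{The functional scaling limit}\label{se.functional}

We return to the coupling of Section~\ref{se.profile} and show that under it both limits in
Theorem~\ref{functional} hold almost surely along any sequence $T\to\infty$. The one remaining
issue is that the peak might oscillate between two sites during a transition. This is excluded
by~\eqref{logder}.

\begin{proof}[Proof of Theorem~\ref{functional}]
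\emph{Markov property.} Fix $s>0$. By the Mecke formula, given $P_s=p$, the other points form a
Poisson process with intensity $\mu$ restricted to $\{\psi_s<\psi_s(p)\}$. The slope of a line is
the height of its point. So points lower than $p$ cannot be optimal after time $s$, and points
higher than $p$ cannot be optimal before time $s$. Given $P_s$, the past and the future are thus
functions of the Poisson process on disjoint sets, and are independent.

\emph{Part (b).} The first limit in Proposition~\ref{localization} holds whenever $t/T\to s$, and
$\Psi$ is continuous. Hence $\log U(sT)/(Ta_T)\to\Psi(s)$ uniformly on compact subintervals.

\emph{Part (a).} Take $[a,b]\subset(0,\infty)$ such that $P$ does not jump at $a$ or $b$. For given
$a$ and $b$ this holds almost surely. Let $p_0,\dots,p_k$ be the successive values of $P$ on
$[a,b]$, and write $z_i=z_T(p_i)$. Then $\calM_s\subset\{p_0,\dots,p_k\}$ for all $s\in[a,b]$.
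By Proposition~\ref{localization} and the subsequence argument used for Theorem~\ref{weak},
\[
\inf_{t\in[aT,bT]}\ \sum_{i=0}^kv(t,z_i)\longrightarrow1.
\]
For large $T$, every peak during $[aT,bT]$ is therefore one of the $z_i$. Define $J(t)$ by
$X_t=z_{J(t)}$.

We claim that $J$ is nondecreasing when $T$ is large. The heights of the $p_i$ increase strictly,
so~\eqref{points} gives $\xi_T(z_j)>\xi_T(z_i)+2d$ for $i<j$. If $z_i$ and $z_j$ are both peaks at
time $t$, then by~\eqref{logder}
\[
\partial_t\log u(t,z_i)\le\xi_T(z_i)<\xi_T(z_j)-2d\le\partial_t\log u(t,z_j).
\]
Hence $z_j$ is not a peak just before $t$, and $z_i$ is not a peak just after $t$. A site that is
not a peak at time $t$ is not a peak at nearby times either, by continuity. Thus every $t$ has a
neighbourhood in which $J(t')\le J(t)\le J(t'')$ for $t'<t<t''$. The claim follows by compactness.

Finally, if $s\in[a,b]$ is not a jump time of $P$ and $P_s=p_i$, then
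Proposition~\ref{localization} gives $J(sT)=i$ for large $T$. Together with monotonicity, this shows
that $s\mapsto X_{sT}$ takes the values $z_0,\dots,z_k$ in this order, and that its $k$ jump times
converge to those of $P$. The rescaled values converge by~\eqref{points}. The piecewise linear time
change matching the jump times now gives Skorokhod convergence on $[a,b]$.
\end{proof}

\begin{rem}
For fixed $s$, Proposition~\ref{localization} and~\eqref{points} show that under the coupling the
measure $\sum_zv(sT,z)\,\delta_{z/r_T}$ almost surely converges weakly to $\delta_{x_s}$. This gives
the finite-dimensional convergence of the rescaled profile in \cite[Proposition~1.4]{MOS11}.
\end{rem}

\end{document}
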